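# Decay of the generalized Oseen evolution operator in the plane: rotating obstacles, general rigid motions, and a counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hishida proved $L^q$–$L^r$ decay estimates for the linearized flow around a three-dimensional rigid body whose velocities are bounded and Hölder continuous. We treat the planar problem. For a body with bounded trajectory, in particular a rotating body of any shape, we prove the full set of estimates, including gradient and $L^\infty$ bounds. For an arbitrary motion with bounded velocities, the estimates hold for exponents near $2$. They can fail for $q$ near $1$, even for arbitrarily slow smooth translations. In dimensions $n\ge3$ we remove the Hölder assumption.

## 1. Introduction

Let $D\subset\mathbb R^n$, $n\ge2$, be an exterior domain with $C^{1,1}$ boundary, and let $K=\mathbb R^n\setminus D\neq\emptyset$. We study
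$$
\partial_tu=\Delta u+\mathcal L(t)u-\nabla p,\qquad \operatorname{div}u=0,\qquad u|_{\partial D}=0,\qquad u(s)=f, \tag{1.1}
$$
where $\mathcal L(t)u=(\eta(t)+M(t)x)\cdot\nabla u-M(t)u$ and $M(t)$ is a skew-symmetric matrix. Thus $Mx=\omega\times x$ if $n=3$, and $Mx=\omega x^\perp$ if $n=2$. Our standing assumption is that **$\eta$ and $M$ are measurable and $|\eta|+|M|\le m$.**

Define $Q$ and the *trajectory* $h$ by
$$\dot Q=QM,\qquad \dot h=Q\eta,\qquad Q(0)=\mathrm{Id},\qquad h(0)=0.$$
In the inertial frame the body occupies $K(t)=h(t)+Q(t)K$.

Let $T(t,s)$ be the solution operator of (1.1), and let $P$ be the Helmholtz projection in $D$. The estimates in question are, for all $t>s\ge0$ and $f\in L^q_\sigma(D)$,
$$
\|T(t,s)f\|_r\le C(t-s)^{-\frac n2(\frac1q-\frac1r)}\|f\|_q, \tag{1.2}
$$
$$
\|\nabla T(t,s)f\|_r\le C(t-s)^{-\frac12-\frac n2(\frac1q-\frac1r)}(1+t-s)^{\max\{\frac12-\frac n{2r},0\}}\|f\|_q. \tag{1.3}
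$$

### Previous results

Hansel and Rhandi [6] constructed $T(t,s)$ and proved these estimates locally in time. For $n=3$ and $\eta,\omega\in C^\theta\cap L^\infty$, Hishida [8] proved (1.2) for $1<q\le r<\infty$. In [9] he added $r=\infty$ and (1.3). Asami [1] recently obtained weighted versions under the same hypotheses. Takahashi and Watanabe [13] treated Lipschitz bodies with constant velocities in three dimensions.

For $n=2$, decay estimates are known for a body at rest (Dan and Shibata [2]; Maremonti and Solonnikov [11]) and for constant translation (Hishida [7]; Maekawa [10]). The method of [8] fails in the plane [8, Remark 4.1]. The introduction of [9] records that the planar problem is open even for constant $\omega\ne0$. I know of no subsequent solution.

### New results

**Theorem A (rotating bodies).** Let $n=2$ and let $h$ be bounded. This holds, for example, if $\eta=0$ and $\omega(t)$ is arbitrary, or if $\eta$ and $\omega\neq0$ are constant. Then (1.2) holds for $1<q<\infty$, $q\le r\le\infty$, and (1.3) holds for $1<q\le r<\infty$. Moreover, if $F\in L^2(D)$ is supported in $B_R$, then
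$$
\|T(t,s)PF\|_{L^2(D\cap B_R)}\le \frac{C_R\|F\|_2}{(1+t-s)\log^2(2+t-s)}. \tag{1.4}
$$

**Theorem B (general planar motions).** Let $n=2$.

1. There is $q_0=q_0(m,D)\in(1,2)$ such that (1.2) holds for $q_0\le q\le r\le q_0'$, with $C=C(q,r,m,D)$.
2. For any $1<q\le r<\infty$, (1.2) holds under each of the following conditions.
   - (a) $|h(t)-h(s)|\le A_0(1+|t-s|)^{1/2}$ for some $A_0\ge1$ and all $s,t$.
   - (b) $\inf_s|h(s+\tau)-h(s)|/\sqrt\tau\to\infty$ as $\tau\to\infty$.
   - (c) $(\eta,\omega)$ is periodic.
   - (d) $(\eta,\omega)$ is constant. In this case $C=C(q,r,m,D)$.
   - (e) $\limsup_{t\to\infty}|\eta(t)|<\delta$, for a suitable $\delta=\delta(q,r,m,D)>0$.

The unrestricted planar analogue of Hishida's theorem is false.

**Theorem C (counterexample).** Let $n=2$. For every $D$ and every $m>0$ there are a smooth $\eta$ with $|\eta|+|\dot\eta|\le m$, a field $f\in\bigcap_{1<q<\infty}L^q_\sigma(D)$, a number $\beta\in(0,1)$, and times $t_k\to\infty$ such that, with $\omega=0$,
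$$\|T(t_k,0)f\|_r\ge c_r\,t_k^{-1+1/r+\beta}\qquad(1<r<\infty),$$
where $c_r>0$. Hence (1.2) fails whenever $1<q<1/(1-\beta)$ and $q\le r<\infty$. The trajectory satisfies $|h(t)|\le C(1+t)^{1/2}$.

**Theorem D (no time regularity).** Let $n\ge3$. Then (1.2) holds for $1<q<\infty$, $q\le r\le\infty$, and (1.3) holds for $1<q\le r<\infty$, with $C=C(q,r,m,D)$.

We do not determine the best $q_0$. We also make no claim about (1.3), or about $r=\infty$, for unbounded planar trajectories.

As in [8], we compare with the whole-space flow using duality and the energy inequality. In the plane, the force exerted by the body is critical for the parabolic scaling. We show that its effect is small on time scales where the body is well confined or escapes quickly. A body circling in the backflow of a vortex dipole does neither, and its drag increases the impulse of the dipole. This gives Theorem C.

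## 2. Construction and short-time estimates

After a dilation, assume $K\subset B_1$. Fields on $D$ are extended by zero. Standard facts about solenoidal spaces and the Helmholtz projection are in [4]. Let $\mathbb P$ be the projection in $\mathbb R^n$. The kernel $\Gamma(t)=\Gamma(t,\cdot)$ of $e^{t\Delta}\mathbb P$ satisfies
$$\Gamma(t,y)=t^{-n/2}\Gamma(1,y/\sqrt t),\qquad |\nabla^j\Gamma(t,y)|\le C_j(t+|y|^2)^{-(n+j)/2}.$$

Let $G=B_2\setminus\overline{B_1}$. The Bogovskii operator $\mathbb B:C_0^\infty(G)\to C_0^\infty(G)^n$ satisfies $\operatorname{div}\mathbb Bg=g$ when $\int g=0$. For $1<p<\infty$ it is bounded from $W^{k,p}_0(G)$ to $W_0^{k+1,p}(G)$, and from $W^{1,p'}(G)^*$ to $L^p(G)$; see [5] and [8, Lemma 3.3].

Fix $\chi\in C_0^\infty(B_2)$ equal to $1$ near $\overline{B_1}$, and put
$$\mathcal C\varphi=\chi\varphi-\mathbb B(\varphi\cdot\nabla\chi).$$
If $\varphi$ is solenoidal, then $\mathcal C\varphi$ is solenoidal, is supported in $\overline{B_2}$, and equals $\varphi$ on $B_1$. The bounds for $\mathbb B$ give
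$$
\|\mathcal C\varphi\|_{W^{k,p}}\le C\|\varphi\|_{W^{k,p}(B_2)},\qquad
\|[\Delta,\mathcal C]\varphi\|_p\le C\|\varphi\|_{W^{1,p}(G)}. \tag{2.1}
$$
The first bound also holds for $p=\infty$, since $\mathbb B$ gains a derivative. Define $\mathcal C_{\rho,y}$ by $(\mathcal C_{\rho,y}\varphi)(y+\rho x)=\mathcal C[\varphi(y+\rho\,\cdot)](x)$. For a Lipschitz path $y(\tau)$,
$$
\partial_\tau\mathcal C_{\rho,y}\varphi=\mathcal C_{\rho,y}(\partial_\tau\varphi+\dot y\cdot\nabla\varphi)-\dot y\cdot\nabla\mathcal C_{\rho,y}\varphi. \tag{2.2}
$$

Let $V=H^1_0(D)\cap L^2_\sigma(D)$. A *weak solution* with force $F\in L^2_{\rm loc}([s,\infty);L^2)$ is a field $u\in C_w([s,\infty);L^2_\sigma)\cap L^2_{\rm loc}([s,\infty);V)$ such that
$$
\langle u,\varphi\rangle\big|_s^t=\int_s^t\big(\langle u,\partial_\tau\varphi-\mathcal L\varphi\rangle-\langle\nabla u,\nabla\varphi\rangle+\langle F,\varphi\rangle\big)\,d\tau \tag{2.3}
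$$
for all $t>s$ and all time-independent $\varphi\in C^\infty_{0,\sigma}(D)$. Applying $\mathcal C_{\rho,0}$ with $\rho\to\infty$ shows that $C^\infty_{0,\sigma}(D)$ is dense in $Y=\{\varphi\in V:|x|\nabla\varphi\in L^2\}$. Hence (2.3) extends to $\varphi\in L^2(s,t;Y)\cap H^1(s,t;L^2)$.

The backward adjoint system becomes a system of the form (1.1) after reversing time, with coefficients $-\eta(t-\cdot)$ and $-M(t-\cdot)$. We call this a *reversed motion*.

**Proposition 1.** For $f\in L^2_\sigma(D)$ there is a unique weak solution with $u(s)=f$. It satisfies Duhamel's formula and, for all $s\le t_1\le t_2$,
$$
\|u(t_2)\|_2^2+2\int_{t_1}^{t_2}\|\nabla u\|_2^2\le\|u(t_1)\|_2^2+2\int_{t_1}^{t_2}\langle F,u\rangle. \tag{2.4}
$$
The operator $T(t,s)^*$ is the solution operator of the reversed motion. For $t-s\le1$, estimates (1.2) and (1.3) hold for $1<q\le r<\infty$, and (1.2) also holds for $r=\infty$, with $C=C(q,r,m,D)$.

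By uniqueness, $T(t,s)$ agrees with the operator of [6] whenever the latter is defined.

*Proof.* Since $\mathcal L$ is skew-symmetric, the Galerkin method, with basis functions in $C^\infty_{0,\sigma}(D)$ spanning a dense subspace of $Y$, gives a solution satisfying (2.4) for $t_1=s$.

We use the parametrix scheme of [6], but with the autonomous Stokes semigroup near the body. Let $f\in C^\infty_{0,\sigma}(D)$ and $0<t-s\le1$. Let $U$ be the whole-space solution with $U(s)=f$. It is the heat flow in rigidly moving coordinates. Let $(a,p)$ solve the Stokes system in $D'=D\cap B_5$ with Dirichlet conditions, $a(s)=\mathcal C_{2,0}f$, and $\int_{D'}p=0$. The resolvent estimates of [3] give
$$\|a(t)\|_{W^{j,q}(D')}\le C(t-s)^{-j/2}\|f\|_q\qquad(j=0,1,2).$$

We estimate the pressure as in [8, Lemma 3.2]. Given $g\in L^{q'}(D')$ with mean zero, solve $\Delta\pi=g$, $\partial_\nu\pi=0$. Then
$$\langle p,g\rangle=\langle\nabla a,\nabla^2\pi\rangle-\int_{\partial D'}\partial_\nu a\cdot\nabla\pi.$$
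The trace inequality gives $\|p\|_{L^q(D')}\le C(t-s)^{-\gamma}\|f\|_q$, where $\gamma=\frac12(1+\frac1q)<1$.

Put $W(t,s)f=U+\mathcal C(a-U)$. This field is an admissible test function and equals $f$ at $t=s$. In $D$ it satisfies $(\partial_t-\Delta-\mathcal L)Wf+\nabla(\chi p)=E(t,s)f$, where
$$Ef=p\nabla\chi+\mathbb B(\nabla p\cdot\nabla\chi)-[\Delta,\mathcal C](a-U)-\mathcal C\mathcal LU-\mathcal L\mathcal C(a-U).$$
Consequently,
$$
\|\nabla^jW(t,s)f\|_q\le C(t-s)^{-j/2}\|f\|_q\quad(j=0,1),\qquad \|E(t,s)f\|_q\le C(t-s)^{-\gamma}\|f\|_q. \tag{2.5}
$$

Every backward weak solution $v$ without force satisfies
$$\langle v(t),W(t,s)f\rangle-\langle v(s),f\rangle=\int_s^t\langle v(\tau),E(\tau,s)f\rangle\,d\tau.$$
If $v(t)=0$, this gives $\|v(s)\|_2\le C\int_s^t(\tau-s)^{-3/4}\|v(\tau)\|_2\,d\tau$, so $v=0$. Reversal gives forward uniqueness. The evolution property and (2.4) for all $t_1$ follow. The adjoint relation and Duhamel's formula hold for the Galerkin approximations and pass to the limit.

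The last identity now reads $T(t,s)=W(t,s)-\int_s^tT(t,\tau)PE(\tau,s)\,d\tau$. Iterate it. By (2.5) and the beta integral, $\nabla^j$ of the $k$-th term has $L^q$ operator norm at most
$$C^{k+1}(k!)^{-(1-\gamma)}(t-s)^{k(1-\gamma)-j/2},$$
and the remainder tends to zero on $L^2_\sigma$. This proves the estimates for $r=q$. The Gagliardo–Nirenberg inequality and the evolution property give the others. ∎

## 3. The force exerted by the body

From now on we work in the inertial frame, replacing $u(t,x)$ by $Q(t)u(t,Q(t)^\top(y-h(t)))$. This preserves the norms in (1.2) and (1.3). It turns (1.1) into the Stokes system outside $K(t)\subset B_1(h(t))$, with $u=0$ on $K(t)$. Note that $|\dot h|=|\eta|\le m$.

Write $S(t,s)$ and $P_t$ for the transformed operators. The letter $T$ will now denote a time. Unless stated otherwise, $u$ is a weak solution without force.

For solenoidal $\varphi\in L^2(s,t;H^2(\mathbb R^n))\cap H^1(s,t;L^2(\mathbb R^n))$, put
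$$\Lambda_{s,t}(\varphi)=\langle u,\varphi\rangle\big|_s^t-\int_s^t\langle u,(\partial_\tau+\Delta)\varphi\rangle\,d\tau.$$
By (2.3) and a cutoff at infinity, this vanishes if $\varphi(\tau)=0$ on $K(\tau)$ for all $\tau$. Thus **$\Lambda_{s,t}(\varphi)$ depends only on the values of $\varphi$ on the body.** In particular, $\Lambda_{s,t}(\varphi)=\Lambda_{s,t}(\mathcal C_{1,h}\varphi)$. We use this formula to define $\Lambda$ on solenoidal fields without decay, such as constants. The functional is additive over adjacent time intervals.

Put $B(\tau)=B_2(h(\tau))$ and
$$g_p(\tau)=\|u(\tau)\|_{L^p(B(\tau))},\qquad |\varphi|_{p,\tau}=\|\varphi(\tau)\|_{W^{1,p}(B(\tau))}+\|(\partial_\tau+\Delta)\varphi(\tau)\|_{L^p(B(\tau))}.$$
From (2.1) and (2.2) we obtain, for $1<p<\infty$,
$$
|\Lambda_{s,t}(\varphi)|\le C\sum_{\tau\in\{s,t\}}g_p(\tau)\|\varphi(\tau)\|_{L^{p'}(B(\tau))}+C\int_s^tg_p(\tau)|\varphi|_{p',\tau}\,d\tau. \tag{3.1}
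$$
Since $u$ vanishes on a subset of $B(\tau)$ of measure $|K|>0$, Poincaré's inequality and (2.4) give
$$
g_2(\tau)\le C\|\nabla u(\tau)\|_{L^2(B(\tau))},\qquad \int_s^tg_2^2\le C\big(\|u(s)\|_2^2-\|u(t)\|_2^2\big). \tag{3.2}
$$
Therefore
$$
|\Lambda_{s,t}(\varphi)|\le C\Big(\|u(s)\|_2+\sqrt{t-s}\,\big(\|u(s)\|_2^2-\|u(t)\|_2^2\big)^{1/2}\Big)\sup_\tau|\varphi|_{2,\tau}. \tag{3.3}
$$
We will also use the local heat estimate
$$
\|e^{\sigma\Delta}\psi\|_{W^{1,p}(B_2(y))}\le Ck_p(\sigma)\|\psi\|_p,\qquad
k_p(\sigma)=\begin{cases}\sigma^{-1/2},&\sigma\le1,\\ \sigma^{-n/(2p)},&\sigma\ge1.\end{cases} \tag{3.4}
$$

Let $d(t,s)=u(t)-e^{(t-s)\Delta}u(s)$. For $\sigma>0$ and $\psi\in L^2_\sigma(\mathbb R^n)$,
$$
\langle e^{\sigma\Delta}d(t,s),\psi\rangle=\Lambda_{s,t}(\varphi),\qquad \varphi(\tau)=e^{(\sigma+t-\tau)\Delta}\psi. \tag{3.5}
$$
Put $\theta=2^{-n}$. For $T\ge1$, let $\kappa(T)$ be the least constant such that
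$$\|e^{\theta T\Delta}d(t,s)\|_2\le\kappa(T)\|u(s)\|_2$$
for all solutions on intervals $[s,t]$ of length at most $T$. By (3.3) and (3.5),
$$
\kappa(T)\le CT^{1/2-n/4}. \tag{3.6}
$$
This tends to zero if $n\ge3$. In the plane we need the next two lemmas.

Given $A\ge1$, call a dyadic number $\rho\ge2$ *slow* on $[s,t]$ if
$$|h(\tau)-h(\tau')|\le\rho/2\quad\text{whenever }\tau,\tau'\in[s,t],\ |\tau-\tau'|\le\rho^2/A.$$

**Lemma 2 (confinement).** Let $n=2$ and $t-s\le T$. Suppose that there are $N\ge1$ slow numbers $\rho\le\sqrt T$. Then, for smooth solenoidal $\varphi$,
$$|\Lambda_{s,t}(\varphi)|\le CAN^{-1/2}\sqrt T\,\|u(s)\|_2\,[\varphi]_T,$$
where
$$[\varphi]_T=\sup\big\{|\varphi|+\sqrt T|\nabla\varphi|+T|\partial_\tau\varphi|:\ s\le\tau\le t,\ |y-h(\tau)|\le3\sqrt T\big\}.$$
If the hypothesis holds on every such interval, then $\kappa(T)\le CAN^{-1/2}$.

*Proof.* Normalize $\|u(s)\|_2=[\varphi]_T=1$, so that $\int_s^t\|\nabla u\|_2\le\sqrt T$. Extend $h|_{[s,t]}$ by its value at $t$. For slow $\rho$, let $h_\rho(\tau)$ be the mean of $h$ over $[\tau,\tau+\rho^2/A]$. Then
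$$|h_\rho-h|\le\rho/2,\qquad |\dot h_\rho|\le A/\rho,\qquad K(\tau)\subset B_\rho(h_\rho(\tau)).$$
The field $\varphi_\rho=\mathcal C_{\rho,h_\rho}\varphi$ equals $\varphi$ on the body and is supported in $B_{3\rho}(h)$. It satisfies $|\varphi_\rho|+\rho|\nabla\varphi_\rho|\le C$. By (2.2) and integration by parts,
$$
\Lambda_{s,t}(\varphi)=\langle u,\varphi_\rho\rangle\big|_s^t+\int_s^t\big(\langle\nabla u,\nabla\varphi_\rho\rangle-\langle\dot h_\rho\cdot\nabla u,\varphi_\rho\rangle-\langle u,w_\rho\rangle\big)\,d\tau,
$$
where $w_\rho=\mathcal C_{\rho,h_\rho}(\partial_\tau\varphi+\dot h_\rho\cdot\nabla\varphi)$.

We have $|w_\rho|\le CA\rho^{-1}T^{-1/2}$. Being solenoidal and compactly supported, $w_\rho$ has mean zero. Poincaré's inequality on $B_{3\rho}(h)$ therefore gives $|\langle u,w_\rho\rangle|\le CA\rho T^{-1/2}\|\nabla u\|_2$. Hence
$$|\Lambda_{s,t}(\varphi)|\le CA\rho+CA\int_s^t\!\!\int|\nabla u|\,\rho^{-1}\mathbf 1_{B_{3\rho}(h(\tau))}\,dy\,d\tau.$$
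Average this over the $N$ slow numbers, using
$$\sum\rho\le2\sqrt T,\qquad \Big\|\sum\rho^{-1}\mathbf 1_{B_{3\rho}}\Big\|_2^2\le C\sum_{\rho\le\rho'}\frac\rho{\rho'}\le CN.$$
This proves the first assertion. The second follows because the field in (3.5), with $\sigma=\theta T$, has $[\varphi]_T\le CT^{-1/2}\|\psi\|_2$. ∎

Let $\vartheta(T)$ be the supremum of $T^{-1}|\{\tau\in J:|h(\tau)-y|\le\sqrt T\}|$ over all $y$ and all intervals $J$ of length at most $T$.

**Lemma 3 (escape).** If $n=2$, then $\kappa(T)\le C(\vartheta(T)^{1/2}+T^{-1/2})$.

*Proof.* Take $\varphi$ as in (3.5), with $\sigma=\theta T$ and $\|\psi\|_2=1$. Gaussian bounds and the Cauchy–Schwarz inequality give
$$|\varphi|_{2,\tau}^2\le CT^{-1}\int e^{-c|h(\tau)-y|^2/T}|\psi(y)|^2\,dy.$$
Covering the plane by a lattice of discs of radius $\sqrt T$, we get $\int_s^t|\varphi|_{2,\tau}^2\,d\tau\le C\vartheta(T)$. Now apply (3.1) and (3.2). ∎

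Suppose that $h$ runs at constant speed $v$ along a circle of radius $R$, or along a line if $R=\infty$. The part of this curve in a disc of radius $\sqrt T$ has length at most $2\pi\sqrt T$. In time $T$ it is traversed at most $1+vT/(2\pi R)$ times. Thus
$$
\vartheta(T)\le\frac{2\pi}{v\sqrt T}+\frac{\sqrt T}R. \tag{3.7}
$$

## 4. Proof of Theorem B

Let $1<q<2$ and $\alpha=\frac n2(\frac1q-\frac12)\in(0,n/4)$. We first consider the estimate
$$
\|S(t,s)f\|_2\le C(t-s)^{-\alpha}\|f\|_q. \tag{4.1}
$$
The arguments in this section use only the motion on $[s,t]$, so they also apply to reversed motions. In the proofs we take $s=0$ and smooth compactly supported data with $\|f\|_q=1$.

**Proposition 4.**

1. If $n=2$, then (4.1) holds for some $q=q_0(m,D)<2$, with $C=C(m,D)$.
2. For every $n\ge2$ and $q\in(1,2)$ there is $\varepsilon=\varepsilon(q,m,D)>0$ with the following property. If $\kappa(2^k)>\varepsilon$ for at most $N_0$ integers $k\ge0$, then (4.1) holds with $C=C(q,m,D,N_0)$.

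*Proof.* Put $a_k=\|u(2^k)\|_2$ and $\delta_k=(a_k^2-a_{k+1}^2)^{1/2}$. Proposition 1 gives $a_0+\|u(1)\|_q\le C_q$. Since the energy decreases, it suffices to prove $a_k\le C2^{-k\alpha}$.

For $j\le k$, let $b_{jk}=\sup_{2^j\le t\le2^{j+1}}\|e^{\theta2^k\Delta}d(t,2^j)\|_2$. By (3.3), (3.5) and the definition of $\kappa$,
$$
b_{jk}\le C2^{-kn/4}(a_j+2^{j/2}\delta_j),\qquad b_{jk}\le\kappa(2^j)a_j, \tag{4.2}
$$
where $C=C(m,D)$. We use Fourier splitting [12] in the form
$$
\|w\|_2^2\le\|e^{\sigma\Delta}w\|_2^2+2\sigma\|\nabla w\|_2^2. \tag{4.3}
$$
By (2.4), some $t\in[2^k,2^{k+1}]$ satisfies $2^{k+1}\|\nabla u(t)\|_2^2\le\delta_k^2$. Write
$$u(t)=e^{(t-1)\Delta}u(1)+\sum_{j<k}e^{(t-2^{j+1})\Delta}d(2^{j+1},2^j)+d(t,2^k).$$
Applying (4.3) with $\sigma=\theta2^k$ gives
$$
a_{k+1}\le2^{-n/2}\delta_k+C_q2^{-k\alpha}+\sum_{j\le k}b_{jk}. \tag{4.4}
$$

*Part 1.* We use a discrete form of Widman's hole-filling argument [14]. Let $n=2$ and $\alpha\le1/4$. Define
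$$Y_k=\sum_{j<k}2^{-(k-1-j)/2}\delta_j^2,\qquad Z_k=a_k^2+Y_k.$$
By (4.2), (4.4), $a_j\le a_0$ and the Cauchy–Schwarz inequality,
$$a_k^2\le C_q4^{-k\alpha}+C_0Y_k,$$
where $C_0=C_0(m,D)$ does not depend on $q$. Hence
$$Z_{k+1}=Z_k-(1-2^{-1/2})Y_k\le(1-c)Z_k+C_q4^{-k\alpha},\qquad c=\frac{1-2^{-1/2}}{1+C_0}.$$
Choose $\alpha>0$ so small that $4^{-\alpha}>1-c$. Then $Z_k\le C4^{-k\alpha}$.

*Part 2.* Let $X_k=\max_{j\le k}2^{j\alpha}a_j$. By (4.2) and (4.4),
$$2^{(k+1)\alpha}a_{k+1}\le C_q+(2^{-1/2}+\Sigma_k)X_k,\qquad \Sigma_k=\sum_{i=0}^k2^{(i+1)\alpha}\min\{\kappa(2^{k-i}),C2^{-in/4}\}.$$
Since $\alpha<n/4$, the sums $\Sigma_k$ are uniformly bounded. Choose $i_0$ so that the terms with $i>i_0$ contribute at most $1/16$. Then choose $\varepsilon$ with $\varepsilon\sum_{i\le i_0}2^{(i+1)\alpha}\le1/16$.

For all but at most $N_0(i_0+1)$ indices $k$ we have $2^{-1/2}+\Sigma_k\le7/8$, and so $X_{k+1}\le\max\{X_k,8C_q\}$. For the remaining indices, $X_{k+1}\le C(1+X_k)$. Thus $X_k$ is bounded. ∎

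**Lemma 5.** Suppose that (4.1) holds with exponent $q=q_1$ for a motion and, uniformly, for its reversals. Then (1.2) holds for $q_1\le q\le r\le q_1'$.

*Proof.* Write $q=q_1$. We first show that $\|u(t)\|_q\le C$, and may assume $t\ge4$. Let $\psi\in C^\infty_{0,\sigma}(\mathbb R^n)$ with $\|\psi\|_{q'}=1$. Apply (3.1) on $[1,t]$, with $p=2$, to $e^{(t-\tau)\Delta}\psi$. By (3.4),
$$|\langle u(t),\psi\rangle|\le C+C\int_1^tg_2(\tau)k_{q'}(t-\tau)\,d\tau.$$
Put $b=\frac1q-\frac12\le\alpha$. By (3.2) and (4.1), $\|g_2\|_{L^2(\tau,t)}\le C\tau^{-b}$ for $\tau\ge1$. Also $k_{q'}(\sigma)\le\sigma^{b-1/2}$ for $\sigma\ge1$.

Summing over dyadic intervals gives $\int_1^{t/2}g_2\le Ct^{1/2-b}$, so the contribution of $[1,t/2]$ is bounded. The contribution of $[t/2,t-1]$ is at most $Ct^{-b}t^b$, by the Cauchy–Schwarz inequality. That of $[t-1,t]$ is bounded because $g_2\le C$.

Thus $S$ and $S^*$ satisfy the $L^q\to L^q$ and $L^q\to L^2$ estimates. Duality and composition give the $L^{q'}\to L^{q'}$ and $L^q\to L^{q'}$ estimates. Interpolation applied to $S(t,s)P_s$ finishes the proof. ∎

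Together with Proposition 4, this proves part 1 of Theorem B. By (3.6), it also proves **(1.2) for $n\ge3$ and $1<q\le r<\infty$.**

For part 2 of Theorem B we check the hypothesis of Proposition 4(2). The bounds in Lemmas 2 and 3 are unchanged by reversal.

**(a)** With $A=16A_0^2$, every dyadic $\rho\ge4A_0$ is slow. Hence $\kappa(T)\to0$.

**(b)** Given $L$, there is $\tau_L$ such that $|h(s+\tau)-h(s)|\ge L\sqrt\tau$ for $\tau\ge\tau_L$. Two visits to a disc of radius $\sqrt T$ are then at most $\tau_L+4T/L^2$ apart. Hence $\vartheta(T)\to0$, and so $\kappa(T)\to0$.

**(c)** Let $\tau_0$ be the period and $Xy=h(\tau_0)+Q(\tau_0)y$. Then $h(t+k\tau_0)=X^kh(t)$. If $X$ has a fixed point, then $h$ is bounded and (a) holds. Otherwise $X$ is a nonzero translation and (b) holds.

**(d)** The case $\eta=0$ is covered by (a) with $A_0=1$. Otherwise $h$ moves at speed $v=|\eta|$ on a circle of radius $R=v/|\omega|\le\infty$. With $A=2$, a dyadic $\rho\ge2$ is slow if $\rho\le1/v$ or $\rho\ge4R$.

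Let $L$ be large, and suppose that $\sqrt T\ge1$ is not within a factor $L$ of any of $1$, $1/v$, $R$. If $\sqrt T\le1/(Lv)$ or $\sqrt T\ge LR$, Lemma 2 gives $\kappa(T)\le C(\log L)^{-1/2}$. Otherwise $L/v\le\sqrt T\le R/L$, and Lemma 3 with (3.7) gives $\kappa(T)\le CL^{-1/2}$. Only $O(\log L)$ dyadic values of $T$ are excluded, uniformly in $v$ and $R$.

**(e)** By Proposition 1 and the evolution property, we may discard a bounded initial time interval and assume $|\eta|\le\delta$. With $A=2$, all dyadic $\rho\in[2,1/\delta]$ are slow. Hence $\kappa(T)\le C|\log\delta|^{-1/2}$ for $T\ge\delta^{-2}$, which suffices when $\delta$ is small.

This proves Theorem B. ∎

## 5. Proofs of Theorems A and D

In both theorems, (1.2) is now known for $r<\infty$.

For Theorem A, dilate so that $K(t)\subset B_1$ for all $t$. We then centre the cutoffs at $0$ instead of $h(t)$, so that $B(\tau)=B_2$. Estimates (3.1)–(3.3) remain valid. Reversed motions are extended by letting the body rest, so they satisfy the same hypotheses.

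Put $\lambda(t)=1$ if $n\ge3$, and $\lambda(t)=1/\log(2+t)$ if $n=2$. As before, the initial time is normalized to $0$.

**Proposition 6 (local decay).** Under the hypotheses of Theorem A or D, the solution $u(t)=S(t,0)f$ satisfies
$$
g_q(t)\le Ct^{-n/(2q)}\lambda(t)\|f\|_q\qquad(t\ge1,\ 1<q<\infty). \tag{5.1}
$$

*Proof.* Let $p=q'$. Say that $u$ has *local data* if $u(0)=P_0F$, where $F\in C_0^\infty(B(0))$ and $\|F\|_p=1$. By duality and reversal, (5.1) is equivalent to
$$
\|u(t)\|_p\le Ct^{-n/(2q)}\lambda(t)\qquad(t\ge1) \tag{5.2}
$$
for local data. For such data and solenoidal $\varphi$, splitting off $\mathcal C\varphi$ gives
$$
|\langle u(0),\varphi\rangle|=|\langle F,\varphi-\mathcal C\varphi\rangle+\langle P_0F,\mathcal C\varphi\rangle|\le C\|\varphi\|_{L^q(B(0))}. \tag{5.3}
$$

**The case $n\ge3$.** For local data, (1.2) gives $g_p(\tau)\le C(1+\tau)^{-b}$ for every $b<n/2$. Choose $b>\max\{1,n/(2q)\}$. Testing with $e^{(t-\tau)\Delta}\psi$ and using (3.1), (3.4) and (5.3), we get
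$$\|u(t)\|_p\le C\Big(k_q(t)+g_p(t)+\int_0^tg_p(\tau)k_q(t-\tau)\,d\tau\Big)\le Ct^{-n/(2q)}.$$

**The case $n=2$.** Put $\ell(t)=t^{-1/2}\lambda(t)$.

*Step 1: a comparison operator.* Fix a radial $\zeta\in C_0^\infty(B_1)$ with $\int\zeta=1$, and write $\bar w=\int\zeta w$. On $L^2_\sigma(\mathbb R^2)$ define
$$\mathcal Aw=-\Delta w+\mathbb P(\zeta\bar w).$$
This operator is self-adjoint and nonnegative, with form $\|\nabla w\|_2^2+|\bar w|^2$. We claim that $w=e^{-\sigma\mathcal A}\psi$ satisfies
$$
|\bar w|+\|w\|_{H^2(B_2)}\le C\ell(\sigma)\|\psi\|_2\qquad(\sigma\ge1). \tag{5.4}
$$

Let $\|\psi\|_2=1$, $\mathcal R=(\sigma^{-1}-\Delta)^{-1}$ and $\zeta_i=\mathbb P(\zeta e_i)$. Then
$$w=\mathcal Rw_0-\sum_i\bar w_i\mathcal R\zeta_i,\qquad w_0=(\sigma^{-1}+\mathcal A)w,\qquad \|w_0\|_2\le\sigma^{-1}.$$
The Fourier transform gives
$$\|\mathcal R\zeta_i\|_2\le C\sqrt\sigma,\qquad \|\nabla\mathcal R\zeta_i\|_\infty\le C,\qquad \langle\mathcal R\zeta_i,\zeta_j\rangle=b_\sigma\delta_{ij},$$
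where $b_\sigma=c\int|\hat\zeta|^2(\sigma^{-1}+|\xi|^2)^{-1}d\xi\ge c'\log(2+\sigma)$.

Pairing the formula for $w$ with $\zeta_j$ gives $(1+b_\sigma)|\bar w|\le C\sigma^{-1/2}$, so $|\bar w|\le C\ell(\sigma)$. Moreover, $\|\nabla\mathcal Rw_0\|_4\le C\sigma^{1/4}\|w_0\|_2\le C\sigma^{-3/4}$ and $\|\Delta w\|_2\le\sigma^{-1}+C|\bar w|$. Poincaré's inequality now proves (5.4).

By (3.2), our solutions satisfy, for almost every $t$,
$$
\|\mathcal A^{1/2}u(t)\|_2\le C\|\nabla u(t)\|_2. \tag{5.5}
$$

*Step 2: little energy is dissipated near the body at late times.* We claim that every solution satisfies
$$
\int_T^\infty g_2^2\le\frac C{\log T}\|u(0)\|_2^2\qquad(T\ge2). \tag{5.6}
$$
Let $\|u(0)\|_2=1$, and choose $s\in(0,T)$ with $\|\nabla u(s)\|_2^2\le1/T$. For $\tau\ge s$ put
$$z(\tau)=e^{-(\tau-s+\sqrt T)\mathcal A}u(s),\qquad w=z-\mathcal Cz.$$
By the spectral theorem, (5.4) and (5.5), we have $\|u(s)-w(s)\|_2^2\le CT^{-1/2}$.

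The field $w$ vanishes in $B_1$. It is a weak solution with force $-\zeta\bar z-(\partial_\tau-\Delta)\mathcal Cz$. This force is supported in $\overline{B_2}$ and has $L^2$ norm at most $C\ell(\tau-s+\sqrt T)$. Apply (2.4) to $u-w$ and absorb the force term using Poincaré's inequality:
$$\int_s^\infty\|\nabla(u-w)\|_2^2\le CT^{-1/2}+C\int_{\sqrt T}^\infty\ell^2\le\frac C{\log T}.$$
Since $g_2\le C\|\nabla(u-w)\|_2+C\ell(\tau-s+\sqrt T)$, (5.6) follows.

*Step 3: $L^2$ decay for local data with $p\le2$.* Put $J(t)=1+\int_1^tg_2$ and $a_k=\|u(2^k)\|_2$. We know that $a_0\le C$ and $g_p\le C\min\{1,g_2\}$.

Let $\sigma,t\ge1$, $\|\psi\|_2=1$, and $\varphi(\tau)=e^{-(\sigma+t-\tau)\mathcal A}\psi$. Then $(\partial_\tau+\Delta)\varphi=\mathbb P(\zeta\bar\varphi)$, so
$$\langle u,\varphi\rangle\big|_0^t=\Lambda_{0,t}(\varphi)+\int_0^t\bar u\cdot\bar\varphi.$$
By (5.4) and Sobolev embedding, $|\varphi|_{q,\tau}\le C\ell(\sigma)$. Hence (3.1) and (5.3) give
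$$\|e^{-\sigma\mathcal A}u(t)\|_2\le C\ell(\sigma)J(t).$$

Choose $t\in[2^k,2^{k+1}]$ with $2^k\|\nabla u(t)\|_2^2\le a_k^2$. Use (5.5) and the analogue of (4.3) for $\mathcal A$, with $\sigma$ a sufficiently small fixed multiple of $2^k$. For all large $k$ we obtain
$$a_{k+1}\le\tfrac14a_k+C\ell(2^k)J(2^{k+1}).$$
Since $\ell(2^k)\le2\ell(2^{k+1})$ and $J$ is increasing, induction gives $a_k\le C\ell(2^k)J(2^k)$.

Now apply (5.6) with initial time $2^k$ and $T=2^k$:
$$J(2^{k+2})-J(2^{k+1})\le C2^{k/2}k^{-1/2}a_k\le Ck^{-3/2}J(2^{k+1}).$$
The series $\sum k^{-3/2}$ converges, so $J$ is bounded. Therefore
$$
\|u(t)\|_2\le C\ell(t)\qquad(t\ge1). \tag{5.7}
$$

For $p=2$ this is (5.2). It proves (5.1) for $q=2$, and composition with (1.2) gives (5.1) for $q<2$. Composing (5.7) with (5.1) for $q=2$ gives, for local data with $p\le2$,
$$
g_p(t)\le C(1+t)^{-1}\lambda(t)^2\qquad(t\ge0). \tag{5.8}
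$$
This proves (1.4), since the initial dilation can be chosen to place all the balls $B_R(h(t))$ inside $B_1$.

*Step 4: $q>2$.* Let $u$ have local data with $p=q'<2$, and let $t\ge2$. Take $\psi\in C^\infty_{0,\sigma}(\mathbb R^2)$ with $\|\psi\|_q=1$. Put
$$\psi_1=16\pi t\,\Gamma(t)\big[(e^{t\Delta}\psi)(0)\big].$$
Then $\|\psi_1\|_q\le C$ and $\|\psi_1\|_2\le Ct^{1/2-1/q}$. By (5.7), $|\langle u(t),\psi_1\rangle|\le Ct^{-1/q}\lambda(t)$.

Since $\Gamma(2t,0)=(16\pi t)^{-1}\mathrm{Id}$, the field $\varphi(\tau)=e^{(t-\tau)\Delta}(\psi-\psi_1)$ vanishes at $(\tau,y)=(0,0)$. Estimating its first derivatives gives
$$|\varphi|_{q,\tau}\le Ct^{-1/q}\big((1+\tau)/t\big)^{1/2}\qquad(\tau\le t/2).$$
For $\tau\ge t/2$ use (3.4). Then (3.1), (5.3) and (5.8) yield $|\langle u(t),\psi-\psi_1\rangle|\le Ct^{-1/q}\lambda(t)^2$. This proves (5.2). ∎

### The gradient estimate

Let $\|f\|_q=1$, $t\ge2$ and $\nu=\min\{\frac12,\frac n{2q}\}$. Let $\mathcal M$ be one of the operators $1-e^\Delta$, $\partial_ie^\Delta$, $\partial_i\partial_je^\Delta$. Test on $[1,t]$ with $e^{(t-\tau)\Delta}\mathcal M^*\psi$, where $\psi$ is solenoidal and $\|\psi\|_{q'}=1$. By (3.1) and (5.1),
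$$
\|\mathcal Mu(t)\|_q\le Ct^{-\nu}+C\int_1^t\frac{\tau^{-n/(2q)}\lambda(\tau)\,d\tau}{(t-\tau)^{1/2}(1+t-\tau)^{n/(2q')}}\le Ct^{-\nu}. \tag{5.9}
$$

To check the last inequality, put $a=\frac12+\frac n{2q'}>\frac12$ and $b=\frac n{2q}$, so that $a+b=\frac{n+1}2$. The integral over $[1,t/2]$ is $O(t^{-1/2})$. The integral over $[t/2,t]$ is $O(t^{-b})$ if $a>1$, and $O(t^{-(n-1)/2})$ if $a<1$. If $a=1$, it is $O(t^{-(n-1)/2}\lambda(t)\log t)=O(t^{-1/2})$.

Let $y$ be the centre of $B(t)$. Put $z=e^\Delta u(t)$ and $w=z-\mathcal C_{1+m,y}z$. By (5.1), (5.9) and Poincaré's inequality, $\|z\|_{W^{2,q}(B_{2+2m}(y))}\le Ct^{-\nu}$. Hence
$$\|u(t)-w\|_q+\|\nabla w\|_q+\|\Delta w\|_q\le Ct^{-\nu}.$$
The time-independent field $w$ vanishes on $K(\tau)$ for $t\le\tau\le t+1$. Duhamel's formula gives
$$u(t+1)=w+S(t+1,t)(u(t)-w)+\int_t^{t+1}S(t+1,\tau)P_\tau\Delta w\,d\tau.$$
Proposition 1 now gives $\|\nabla u(t+1)\|_q\le Ct^{-\nu}$. This is (1.3) for $r=q$. Composition with (1.2) gives the general case.

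### The $L^\infty$ estimate

By composition, it suffices to treat $q>n$. Morrey's inequality and (1.3) give
$$\|(1-e^\Delta)u(t)\|_\infty\le C\|\nabla u(t)\|_q\le Ct^{-n/(2q)}.$$
Test on $[1,t]$ with $\Gamma(1+t-\tau,\cdot-y)e$, for arbitrary $y$ and $|e|=1$. By (3.1) and (5.1),
$$\|e^\Delta u(t)\|_\infty\le Ct^{-n/(2q)}+C\int_1^t\frac{\tau^{-n/(2q)}\lambda(\tau)}{(1+t-\tau)^{n/2}}\,d\tau\le Ct^{-n/(2q)}.$$
This completes the proofs of Theorems A and D. ∎

## 6. Proof of Theorem C

Let $n=2$ and $\omega=0$. The field $\Gamma(t)I$ is a spreading vortex dipole with impulse $I\in\mathbb R^2$. We have $\Gamma(1)=(\Delta\Phi)\mathrm{Id}-\nabla^2\Phi$, where $\Phi$ is radial and $\Phi'(r)=(1-e^{-r^2/4})/(2\pi r)$. Thus, for $y\perp I$,
$$\Gamma(1,y)I=\Big(\frac{e^{-|y|^2/4}}{4\pi}-\frac{1-e^{-|y|^2/4}}{2\pi|y|^2}\Big)I.$$
In particular, the dipole has a backflow: for a unit vector $\mathbf e$,
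$$
\Gamma(T,4\sqrt T\,\mathbf e^\perp)\,\mathbf e=-\frac{\gamma_0}T\,\mathbf e,\qquad \gamma_0=\frac{1-9e^{-4}}{32\pi}>0. \tag{6.1}
$$

Given $\mu>0$, say that $\mathcal P(T,I)$ holds if
$$\|e^{\sigma\Delta}(u(T)-\Gamma(T)I)\|_2\le\mu^2|I|\frac{\sqrt T}{T+\sigma}\qquad\text{for all }\sigma\ge0.$$

**Lemma 7 (amplification).** For every sufficiently small $\mu>0$ there are $c_0>0$, $L\ge4$ and $T_0$ with the following property. Suppose that $T\ge T_0$, $h(T)=0$, $I\ne0$, and $\mathcal P(T,I)$ holds. Then there are $T'\in[LT,2LT]$, a smooth trajectory $h$ on $[T,T']$, and $I'\in\mathbb R^2$ such that:

- $h$ vanishes near both endpoints, $|h|\le5\sqrt T$, and $|\dot h|+|\ddot h|\le m$;
- $\mathcal P(T',I')$ holds and $|I'|\ge(1+c_0)|I|$.

*Proof.* By linearity, assume that $I=\mathbf e$ is a unit vector. Then $\|u(T)\|_2\le CT^{-1/2}$. Constants $c,C$ depend only on $D$ and $m$. We choose $\mu$, then $L$, then $T_0$.

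*Step 1: the motion.* Put $\rho=\mu\sqrt T$ and $v=m/2$. For large $T$ we can choose times $T<s<t<t_1\le2T$ and a smooth motion, obeying the stated bounds, as follows.

- On $[T,s]$, with $s-T\le C\sqrt T$, the point $h$ travels to the circle of radius $\rho$ centred at $4\sqrt T\,\mathbf e^\perp$.
- On $[s,t]$, with $t-s=\rho^2$, it runs along this circle at speed $v$.
- On $[t,t_1]$, with $t_1-t\le C\sqrt T$, it returns to the origin. It then rests.

By (2.4), choose $T'\in[LT,2LT]$ with $\|\nabla u(T')\|_2\le C/T$. From (3.3), and from Lemma 2 on the resting interval,
$$
\begin{aligned}
|\Lambda_{T,s}(\varphi)|+|\Lambda_{t,t_1}(\varphi)|&\le CT^{-1/4}\sup_{T\le\tau\le t_1}|\varphi|_{2,\tau},\\
|\Lambda_{T,t_1}(\varphi)|&\le C\sup_{T\le\tau\le t_1}|\varphi|_{2,\tau},\\
|\Lambda_{t_1,T'}(\varphi)|&\le C_L(\log T)^{-1/2}[\varphi]_{2LT}.
\end{aligned} \tag{6.2}
$$
Define $I'$ by
$$I'\cdot b=\mathbf e\cdot b+\Lambda_{T,T'}(b)\qquad\text{for constant }b\in\mathbb R^2.$$
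By (6.2), $|I'|\le C$ for large $T$.

Put $z(\tau)=\Gamma(\tau)\mathbf e$ and $w=u-z$. Since $\partial_\tau z=\Delta z$, the definition of $\Lambda$ gives
$$\langle u,z\rangle\big|_{\tau_1}^{\tau_2}=\Lambda_{\tau_1,\tau_2}(z)-2\int_{\tau_1}^{\tau_2}\langle\nabla u,\nabla z\rangle.$$
Together with (2.4) and the energy equality for $z$, this yields
$$
\|w(\tau_2)\|_2^2+2\int_{\tau_1}^{\tau_2}\|\nabla w\|_2^2\le\|w(\tau_1)\|_2^2-2\Lambda_{\tau_1,\tau_2}(z). \tag{6.3}
$$
By $\mathcal P(T,\mathbf e)$ and (6.2), for large $T$,
$$
\|w(s)\|_2^2\le\mu^4/T+CT^{-5/4}\le2\mu^4/T. \tag{6.4}
$$
By (6.1) and the derivative bounds for $\Gamma$, for large $T$,
$$
\|z+\gamma_0\mathbf e/T\|_{L^\infty(B(\tau))}+|z+\gamma_0\mathbf e/T|_{2,\tau}\le C\mu/T\qquad(s\le\tau\le t). \tag{6.5}
$$

*Step 2: a lower bound for the flow near the body.* Put
$$\mathcal G=g_2(s)+g_2(t)+\int_s^tg_2.$$
By (3.1), $|\Lambda_{s,t}(\varphi)|\le C\mathcal G\sup_{s\le\tau\le t}|\varphi|_{2,\tau}$. We claim that
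$$
\mathcal G\ge c\mu^2. \tag{6.6}
$$

Fix a nonnegative $\zeta\in C_0^\infty(\operatorname{int}K)$ with integral $1$. Put $\zeta_\tau=\zeta(\cdot-h(\tau))\mathbf e$ and
$$\varphi(\tau)=\int_\tau^te^{(\tau'-\tau)\Delta}\mathbb P\zeta_{\tau'}\,d\tau'.$$
Then $(\partial_\tau+\Delta)\varphi=-\mathbb P\zeta_\tau$, which is orthogonal to $u(\tau)$ because $u$ vanishes on the body. Also $\varphi(t)=0$ and $\|\varphi(s)\|_2\le C\rho$. By (6.4) and (6.5), for small $\mu$,
$$
\Lambda_{s,t}(\varphi)=-\langle u(s),\varphi(s)\rangle=-\int_s^t\langle z(\tau),\zeta_\tau\rangle\,d\tau-\langle w(s),\varphi(s)\rangle\ge\gamma_0\mu^2-C\mu^3\ge\tfrac12\gamma_0\mu^2.
$$

It remains to show that $|\varphi|_{2,\tau}\le C$. The kernel bounds give
$$|\varphi(\tau,y)|+|\nabla\varphi(\tau,y)|\le C\int_\tau^t\frac{d\tau'}{1+\tau'-\tau+|y-h(\tau')|^2}.$$
By (3.7), the set of $\tau'$ where the denominator is at most $R^2$ has measure at most $\min\{2\pi R/v+R^3/\rho,\ \rho^2\}$. Summing over dyadic $R\ge1$ bounds the integral by
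$$C\sum_{R\le\rho}\Big(\frac1R+\frac R\rho\Big)+C\sum_{R>\rho}\frac{\rho^2}{R^2}\le C.$$
This proves (6.6).

*Step 3: the impulse increases.* Put $\mathcal E=\int_s^t\|\nabla w\|_2^2$. By (3.2), $g_2\le C\|\nabla w\|_2+CT^{-3/2}$ almost everywhere. Also $g_2(s)+g_2(t)\le CT^{-1/2}$. Thus
$$\mathcal G\le C\rho\,\mathcal E^{1/2}+CT^{-1/2}.$$
For large $T$, (6.6) allows us to absorb the last term. Using (6.6) once more, we get $\mathcal E\ge c\,\mathcal G^2/\rho^2\ge c\,\mathcal G/T$.

On the other hand, (6.3)–(6.5) give
$$\mathcal E\le\frac{\mu^4}T-\Lambda_{s,t}(z)\le\frac{\mu^4+\gamma_0\Lambda_{s,t}(\mathbf e)+C\mu\mathcal G}T.$$
Hence, for small $\mu$,
$$\gamma_0\Lambda_{s,t}(\mathbf e)\ge(c-C\mu)\mathcal G-\mu^4\ge c'\mu^2.$$
By (6.2), the other intervals contribute $o(1)$ to $I'\cdot\mathbf e$ as $T\to\infty$. Therefore $I'\cdot\mathbf e\ge1+c_0$ for large $T$, with $c_0=c'\mu^2/(2\gamma_0)$.

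*Step 4: the flow returns to a dipole.* Put $w'=u(T')-\Gamma(T')I'$. First let $\sigma\ge\sigma_0:=T/L^2$. For $\psi\in L^2_\sigma(\mathbb R^2)$ with $\|\psi\|_2=1$, set
$$t'=T'+\sigma,\qquad \varphi(\tau)=e^{(t'-\tau)\Delta}\psi,\qquad \varphi_0=\varphi(0,0)\in\mathbb R^2.$$
For constant $b$ we have $\langle\Gamma(\tau)b,\varphi(\tau)\rangle=b\cdot\varphi_0$. The definition of $I'$ therefore gives
$$\langle e^{\sigma\Delta}w',\psi\rangle=\langle w(T),\varphi(T)\rangle+\Lambda_{T,t_1}(\varphi-\varphi_0)+\Lambda_{t_1,T'}(\varphi-\varphi_0).$$
The first term is at most $\mu^2\sqrt T/t'$ in absolute value, by $\mathcal P(T,\mathbf e)$. For the others we use
$$\|\nabla\varphi(\tau)\|_\infty\le C(t'-\tau)^{-1},\qquad \|\partial_\tau\varphi(\tau)\|_\infty\le C(t'-\tau)^{-3/2}.$$
For $\tau\le t_1$ we have $t'-\tau\ge t'/2$, so $|\varphi-\varphi_0|_{2,\tau}\le C\sqrt T/t'$ on $[T,t_1]$. For $\tau\le T'$ we have $t'-\tau\ge c_Lt'$, so $[\varphi-\varphi_0]_{2LT}\le C_L\sqrt T/t'$ on $[t_1,T']$. By (6.2), once $T$ is large in terms of $L$,
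$$
\|e^{\sigma\Delta}w'\|_2\le C\frac{\sqrt T}{T'+\sigma}, \tag{6.7}
$$
with $C$ independent of $L$.

For $0\le\sigma<\sigma_0$, use (4.3) and $\|\nabla w'\|_2\le C/T$:
$$\|e^{\sigma\Delta}w'\|_2\le\|w'\|_2\le\|e^{\sigma_0\Delta}w'\|_2+\frac C{L\sqrt T}\le C\frac{\sqrt T}{T'}.$$
Thus (6.7) holds for all $\sigma\ge0$. Since $\sqrt T\le L^{-1/2}\sqrt{T'}$ and $|I'|\ge1$, choosing $L$ with $CL^{-1/2}\le\mu^2$ gives $\mathcal P(T',I')$. ∎

**Completion of the proof.** Fix $\mu$ as in Lemma 7, also with $\mu^2\le\frac12\|\Gamma(1)e_1\|_2$. Start at time $T_0$ with $h(T_0)=0$ and
$$f=\Gamma(T_0)e_1-\mathcal C[\Gamma(T_0)e_1]\in\bigcap_{1<q<\infty}L^q_\sigma(D).$$
The correction is supported in $\overline{B_2}$, has mean zero, and is bounded by $C/T_0$. Hence
$$\|e^{\sigma\Delta}\mathcal C[\Gamma(T_0)e_1]\|_2\le\frac C{T_0(1+\sigma)}\le\frac C{T_0+\sigma}.$$
So $\mathcal P(T_0,e_1)$ holds if $T_0$ is large enough.

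Iterating Lemma 7 gives a smooth trajectory with $|h(\tau)|\le5\sqrt\tau$, times $T_k\to\infty$, and vectors $I_k$ such that $\mathcal P(T_k,I_k)$ holds and
$$|I_k|\ge(1+c_0)^k\ge(T_k/T_0)^\beta,\qquad \beta=\frac{\log(1+c_0)}{\log(2L)}.$$
We may assume $c_0\le1$, so that $\beta\in(0,1)$. Let $\psi_k=\Gamma(T_k)I_k/|I_k|$. Then $\mathcal P(T_k,I_k)$ with $\sigma=0$ gives
$$\langle u(T_k),\psi_k\rangle\ge c|I_k|/T_k.$$
Since $\|\psi_k\|_{r'}=C_rT_k^{-1/r}$, we conclude that
$$\|u(T_k)\|_r\ge c_rT_k^{-1+1/r+\beta}\qquad(1<r<\infty).$$
Shifting time by $T_0$ and setting $\eta=\dot h$ proves Theorem C. ∎
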